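\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\ov}[1]{\,\overline{#1}\,}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{Minimal presentations of the plactic monoids\\ for types $B_n$ and $D_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the exponentially many contraction relations in Lecouvey's presentation of the plactic monoids of types $B_n$ and $D_n$ can be replaced by two relations, and not by one. For $n\geq55$ we determine the least number of defining relations of these monoids, and of their spin extensions, on every finite generating set $Y$: it is $|Y|+n(n-3)/2$.
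\end{abstract}

\section{Introduction}

Two words on $\{1<\dots<n\}$ have the same Schensted tableau exactly when they are congruent modulo Knuth's relations \cite{Kn}
\begin{equation}\label{knuth}
yzx=yxz\quad(x\leq y<z),\qquad xzy=zxy\quad(x<y\leq z).
\end{equation}
There are $n(n^2-1)/3$ of these relations, and none of them can be omitted. The same congruence can be read in Kashiwara's crystal graph of words: it identifies $w_1$ and $w_2$ when an isomorphism of connected components sends $w_1$ to $w_2$. We then write $w_1\sim w_2$. This description makes sense for other root systems. Littelmann \cite{Lit} defined and presented a plactic algebra for each semisimple Lie algebra, and Lecouvey \cite{LecC} developed the combinatorics of type $C_n$.

The orthogonal case was treated by Lecouvey in \cite{Lec}. The alphabets are
\begin{align*}
\mathcal B_n&=\{1<\dots<n<0<\ov n<\dots<\ov1\},\\
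\mathcal D_n&=\{1<\dots<n-1<n,\ov n<\ov{n-1}<\dots<\ov1\},
\end{align*}
where $n$ and $\ov n$ are incomparable in $\mathcal D_n$. His main theorem presents the monoids $Pl(B_n)=\mathcal B_n^*/{\sim}$ and $Pl(D_n)=\mathcal D_n^*/{\sim}$ by two kinds of relations. The \emph{cubic relations} are analogous to (\ref{knuth}), and there are about $8n^3/3$ of them. The \emph{contraction relations} shorten the minimal non admissible columns. There are $4^n$ of these in type $B$ and at least $4^n/2$ in type $D$. He also presents the larger monoids $\mathfrak{Pl}(B_n)$ and $\mathfrak{Pl}(D_n)$ obtained by adding the spin columns to the alphabets.

Later, Cain, Gray and Malheiro \cite{CGM} and Hage \cite{Ha} obtained finite convergent presentations with the columns as generators, and Meha \cite{Me} obtained a coherent presentation in type $C$. All the presentations of the orthogonal plactic monoids that we know of have exponentially many relations.

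In this article we prove the following results.
\begin{itemize}
\item $Pl(B_n)$ and $Pl(D_n)$ are presented by the cubic relations and the two relations
\[
1\ov1=\emptyset,\qquad 12\cdots n\,0\ov n\cdots\ov2\ov1=\emptyset,
\]
where $0$ is omitted in type $D$. One relation is not enough (Theorem \ref{th_two}).
\item Let $n\geq55$, let $M$ be any of the four monoids above, and let $Y$ be any finite generating set of $M$. The least number of relations in a presentation of $M$ on $Y$ is
\[
|Y|+\frac{n(n-3)}2
\]
(Theorem \ref{th_min}). The least number of relations in any presentation of $M$ is $\binom n2+1$ (Corollary \ref{cor_min}).
\end{itemize}
Thus, on their own alphabets, the orthogonal plactic monoids need only about $n^2/2$ relations, far fewer than Knuth's monoid. For $n\leq54$ we obtain upper and lower bounds, but in general not the exact value.

Part 2 fixes the conventions, and part 3 deals with the contraction relations. In part 4 we deduce all the cubic relations from the commutation of the columns $12\cdots p$ and a linear number of other relations. In part 5 we modify these other relations so that they also force the commutation, and we show that the resulting count is optimal.

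\begin{notation}
We assume $n\geq2$ in type $B$ and $n\geq3$ in type $D$. In statements valid for both types, $\mathcal A$ is the alphabet, $Pl$ is the plactic monoid and $\mathfrak{Pl}$ is its spin extension. Since $1$ is a letter, the empty word and the identity of a monoid are written $\emptyset$.
\end{notation}

\section{Conventions for crystals and plactic relations}

\subsection{Kashiwara's operators}

We follow \cite{KN,Lec}. The crystal $\mathcal A$ has arrows $i\to i+1$ and $\ov{i+1}\to\ov i$ of color $i<n$. Its arrows of color $n$ are $n\to0\to\ov n$ in type $B$, and $n-1\to\ov n$, $n\to\ov{n-1}$ in type $D$. The weights of $1,\dots,n$ form the standard basis of $\mathbb Z^n$. We put $\ov0=0$ and $\overline{\overline x}=x$, so that $\wt(\ov x)=-\wt(x)$. Spin columns have weights in $\{\pm\frac12\}^n$.

Words are vertices of tensor products. Set $\wt_i=\varphi_i-\varepsilon_i$. The tensor product rule gives
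\begin{equation}\label{tens}
\begin{aligned}
\varepsilon_i(uv)&=\max\{\varepsilon_i(u),\ \varepsilon_i(v)-\wt_i(u)\},\\
\varphi_i(uv)&=\max\{\varphi_i(v),\ \varphi_i(u)+\wt_i(v)\}.
\end{aligned}
\end{equation}
The relation $\sim$ is a congruence which preserves $\wt$, $\varepsilon_i$ and $\varphi_i$. Two highest weight vertices of the same weight are equivalent under $\sim$, and so are two lowest weight vertices of the same weight.

\subsection{The cubic relations}

Set $r=n$ in type $B$ and $r=n-1$ in type $D$. We call $1,\dots,r$ the \emph{low} letters. The \emph{middle} letters are $0$ in type $B$, and $n,\ov n$ in type $D$. The \emph{dual} of a word is obtained by reversing it and replacing each letter $x$ by $\ov x$. For low letters $x,j$ with $(x,j)\neq(r,r)$, put
\[
(x',j')=(x,j)\ \text{ if }x\neq j,\qquad (x',j')=(j+1,j+1)\ \text{ if }x=j.
\]

\begin{definition}
The cubic relations are the following relations and their duals. Here $x,j$ are low, $\mu$ is middle, and $z$ is low or middle.
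\begin{itemize}
\item[$K_1$:] $yzx=yxz$ for $y$ low and $x\leq y<z$.
\item[$K_2$:] $xzy=zxy$ for $y$ low and $x<y\leq z$.
\item[$K_3$:] $\mu\ov\mu x=\mu x\ov\mu$; in type $D$, also $x\mu\mu=\mu x\mu$.
\item[$K_4$:] $y\ov jx=yx'\ov{j'}$ for $y$ low or middle, $(x,j)\neq(r,r)$ and $x'\leq y$.
\item[$K_5$:] $\ov jxy=x'\ov{j'}y$ for $y$ low and $x<y$.
\item[$K_6$:] $0\ov nn=\ov nn0$ in type $B$; $\mu\ov rr=\mu\mu\ov\mu$ in type $D$.
\end{itemize}
\end{definition}

These are the relations $R_1,\dots,R_4$ of \cite{Lec}, grouped so as to treat both types at once. We use the following result of \cite[\S3.2]{Lec}.

\begin{proposition}[Lecouvey]\label{prop_lec}
The cubic relations are the relations $w=\xi(w)$, where $\xi$ is the crystal isomorphism from the connected component of $121$ to that of $112$.
\end{proposition}

For $0\leq p\leq n$ and $1\leq j\leq r$ we set
\[
a_p=12\cdots p,\qquad b_p=\ov p\cdots\ov2\ov1,\qquad d_j=1\cdots(j-1)(j+1)\cdots r,
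\]
with $a_0=b_0=\emptyset$. In type $D$ we also set $a_n'=a_{n-1}\ov n$.

The cubic relations include (\ref{knuth}) on $\{1,\dots,n\}$, and in type $D$ on $\{1,\dots,n-1,\ov n\}$. Modulo (\ref{knuth}), a strictly increasing word commutes with each of its letters, and $d_j\,j=(j+1)\,d_{j+1}$ for $j<r$. Both facts are instances of the usual column insertion. Hence Knuth's relations on the low letters imply
\begin{equation}\label{dj}
d_j\,x=x'\,d_{j'}\qquad\text{for $x,j$ low and }(x,j)\neq(r,r).
\end{equation}

\section{Two contraction relations for $Pl(B_n)$ and $Pl(D_n)$}

Let $\Delta=a_n0\,b_n$ in type $B$ and $\Delta=a_nb_n$ in type $D$. Denote by $\equiv$ the congruence generated by the cubic relations, $1\ov1\equiv\emptyset$ and $\Delta\equiv\emptyset$.

\subsection{Contraction of the highest weight columns}

\begin{lemma}\label{lem_ab}
We have $a_p\ov pp\equiv a_p$ for $1\leq p\leq r$, and $a_pb_p\equiv\emptyset$ for $1\leq p\leq n$.
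\end{lemma}

\begin{proof}
For $2\leq p\leq r$, relation $K_5$ and its dual give
\begin{equation}\label{ppp}
p\ov pp\equiv\ov{p-1}(p-1)\,p,\qquad \ov p\ov{p-1}(p-1)\equiv\ov pp\ov p.
\end{equation}
The first assertion follows by induction from the first of these, starting with $1\ov11\equiv1$.

Fix $p\leq r$. Write $c_j=\ov p\cdots\ov j$ for $j\leq p$, and $c_{p+1}=\emptyset$. We claim that $c_j\,j\equiv\ov pp\,c_{j+1}$. This is clear for $j=p$. For $j<p$, (\ref{ppp}) and descending induction give
\[
c_j\,j\equiv c_{j+1}(j+1)\ov{j+1}\equiv\ov pp\,c_{j+2}\ov{j+1}=\ov pp\,c_{j+1}.
\]
Therefore $a_pc_j\,j\equiv a_pc_{j+1}$. Taking $j=1,\dots,p$ in turn, we get $a_pb_pa_p\equiv a_p$. Since $a_p$ is a prefix of $\Delta$,
\[
a_pb_p\equiv a_pb_p\Delta\equiv\Delta\equiv\emptyset.
\]
The only remaining case is $p=n$ in type $D$, where $a_nb_n=\Delta$.
\end{proof}

\begin{lemma}\label{lem_contr}
We have $a_p\ov p\equiv a_{p-1}$ for $1\leq p\leq n$. Moreover $a_n0\equiv a_n$ in type $B$, and $a_n'n\equiv a_{n-1}$ in type $D$.
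\end{lemma}

\begin{proof}
For $x<p$ we have $p\ov px\equiv px\ov p$ by $K_4$ or $K_3$. So $a_p\ov p$ commutes with every letter of $a_{p-1}$, and
\[
a_p\ov p\equiv a_p\ov p\,a_{p-1}b_{p-1}\equiv a_{p-1}a_pb_p\equiv a_{p-1}.
\]
In type $B$, relation $K_1$ shows in the same way that $a_n0$ commutes with $a_n$. Hence $a_n0\equiv a_n0\,a_nb_n\equiv a_n\Delta\equiv a_n$.

In type $D$, the word $u=a_n'n$ commutes with $a_{n-1}$ by $K_3$. The dual of $K_6$ and Lemma \ref{lem_ab} give $un\equiv a_r\ov rr\,n\equiv a_n$. Thus
\[
u\equiv u\,a_{n-1}n\,b_n\equiv a_{n-1}\,un\,b_n\equiv a_{n-1}.\qedhere
\]
\end{proof}

\subsection{The presentation}

\begin{theorem}\label{th_two}
For any words $w_1,w_2$ on $\mathcal A$,
\[
w_1\sim w_2\Longleftrightarrow w_1\equiv w_2.
\]
No presentation of $Pl$ on $\mathcal A$ consists of the cubic relations and at most one other relation.
\end{theorem}

\begin{proof}
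We reduce to highest weight vertices, as in \cite{Lec}. The words $1\ov1$ and $\Delta$ are highest weight vertices of weight zero, hence isolated vertices. With Proposition \ref{prop_lec}, this shows that the relations generating $\equiv$ form a union of graphs of crystal isomorphisms. By the tensor product rule, $w_1\equiv w_2$ implies $w_1\sim w_2$, and also $\tilde f_iw_1\equiv\tilde f_iw_2$ when these words are defined. It remains to show that highest weight vertices of equal weight are congruent.

Call a word \emph{standard} if it is a product of factors from $\{a_1,\dots,a_n\}$ or, in type $D$, a product of factors from $\{a_1,\dots,a_{n-1},a_n'\}$. The factors of a standard word commute modulo $\equiv$, and their multiplicities are determined by the weight. By induction on the length, it suffices to prove the following: if $u$ is standard, $x$ is a letter and $ux$ is of highest weight, then $ux$ is congruent to a standard word.

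This is clear for $x=1$. Otherwise we use the inequalities $\varepsilon_i(x)\leq\wt_i(u)$ to find a factor of $u$, move it to the right end, and combine it with $x$, using Lemma \ref{lem_contr} when needed.
\begin{itemize}
\item If $x=p$ with $1<p\leq r$, then $a_{p-1}$ occurs in $u$, and $a_{p-1}p=a_p$.
\item If $x=\ov p$ with $p\leq r$, then $a_p$ occurs. For $p=r$ in type $D$, this holds because $a_n$ and $a_n'$ do not both occur.
\item If $x=0$, then $a_n$ occurs.
\item If $x=n$ in type $D$, we use $a_n'$ if it occurs. If it does not, then $a_{n-1}$ occurs and we use it. For $x=\ov n$, exchange $a_n$ and $a_n'$.
\end{itemize}
In each case the result is standard. This proves the equivalence.

Suppose now that the cubic relations and at most one other relation present $Pl$. As $1\ov1\sim\emptyset$, there must be another relation, of the form $u=\emptyset$ with $u$ nonempty. The length of a word is then invariant modulo the length of $u$, so $u$ has length at most $2$. Since $u\sim\emptyset$, we get $u=1\ov1$. But each side of each cubic relation contains a letter different from $1$ and $\ov1$. So the class of $\emptyset$ lies in $\{1,\ov1\}^*$ and does not contain $\Delta$, a contradiction.
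\end{proof}

In particular, the dual of a relation valid in $Pl$ is valid in $Pl$.

\section{Reduction of the cubic relations}

\subsection{The monoid $N$}

Let $E$ be the set of the $n+1$ letters $m$ such that $1<m\leq\ov r$. For $m\in E$, let $k=k(m)$ be the greatest low letter smaller than $m$.

\begin{definition}
The monoid $N$ is the quotient of $\mathcal A^*$ by the following relations, together with the duals of $S_2,\dots,S_8$.
\begin{itemize}
\item[$C$:] $a_pa_q=a_qa_p$ for $1\leq p<q\leq n$.
\item[$T$:] $a_p\ov p=a_{p-1}$ for $1\leq p\leq n$; in type $B$, also $a_n0=a_n$.
\item[$S_1$:] $b_1\cdots b_n=b_{p+1}\cdots b_nb_1\cdots b_p$ for $1\leq p<n$; in type $B$, also $0\,b_n=b_n$.
\item[$S_2$:] $p=a_pb_{p-1}$ for $2\leq p\leq n$.
\item[$S_3$:] $p$ commutes with the product $a_p\cdots a_n$, for $2\leq p\leq n$.
\item[$S_4$:] $m\,a_k=a_{k-1}m\,k$ for $m\in E$.
\item[$S_5$:] $a_{k-1}m$ commutes with the product $a_1\cdots a_{k-1}$, for $m\in E\setminus\{0\}$; in type $B$, $a_{n-1}0$ commutes with each letter $x<n$.
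\item[$S_6$:] $kmk=kkm$ for $2\leq m\leq r$; $kml=klm$ and $lmm=mlm$ for $3\leq m\leq r$. Here $k=m-1$ and $l=m-2$.
\item[$S_7$:] $\ov ja_r=d_j\ov rr$ for $1\leq j<r$.
\item[$S_8$:] $\mu\ov\mu x=\mu x\ov\mu$ for $\mu$ middle and $x$ low.
\item[$S_9$:] the cubic relations all of whose letters $x$ satisfy $r-1\leq x\leq\ov{r-1}$.
\end{itemize}
We write $S$ for the set of these relations other than $C$ and $T$.
\end{definition}

The families $S_2,\dots,S_8$ contain altogether $10n-8$ relations in type $B$ and $10n-12$ in type $D$. The family $S_9$ contains $35$ and $64$ relations respectively. Therefore
\begin{equation}\label{count}
|T|=|\mathcal A|-n,\qquad |S|\leq21n+39.
\end{equation}
Note that $S_4$ for $m=\ov r$ extends $S_7$ to $j=r$.

\begin{lemma}\label{lem_valid}
The relations defining $N$ hold in $Pl$.
\end{lemma}

\begin{proof}
The relations $C$ and $S_3$ follow from (\ref{knuth}), and $T$ is contained in Lemma \ref{lem_contr}. By duality we get $S_1$ and $p\,b_p=b_{p-1}$. Hence $p=p\,a_pb_p=a_pp\,b_p=a_pb_{p-1}$, which is $S_2$.

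For $m\in E$ and $x<k$, the cubic relations give
\[
mx(x+1)=xm(x+1),\qquad (k-1)mx=(k-1)xm.
\]
These imply $S_4$ and $S_5$ respectively. For $S_7$, apply $K_5$ to $\ov ja_r$ from left to right, $r-1$ times. The relations $S_6$, $S_8$ and $S_9$ are cubic.
\end{proof}

In the next two subsections, all equalities are in $N$. By $T$ we have $a_pb_p=\emptyset$, so \emph{each $a_p$ can be cancelled on the right}.

\subsection{Straight elements}

\begin{lemma}\label{lem_dual}
The $b_p$ commute in $N$, and duality induces an anti-automorphism of $N$.
\end{lemma}

\begin{proof}
Set $b=b_1\cdots b_n$ and $\hat a_p=\prod_{q\neq p}a_q$. By $S_1$ we have $b\,b_p=b_pb$ and $\hat a_pb=b_p$. Hence
\[
b_qb_p=\hat a_qb\,b_p=\hat a_qb_pb=\hat a_q\hat a_pb^2,
\]
which is symmetric in $p$ and $q$. Now $S_2$ gives $p\,b_p=b_{p-1}$. So the duals of $C$ and $T$ hold. The dual of $S_1$ follows from $C$ and $T$, and the set of the remaining relations is stable under duality.
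\end{proof}

The weights $\omega_p=\wt(a_p)$, $1\leq p\leq n$, form a basis of $\mathbb Z^n$. Set $\Omega=\bigoplus\mathbb N\omega_p$. For $\lambda=\sum\lambda_p\omega_p\in\Omega$, put $a^\lambda=\prod a_p^{\lambda_p}$ and $b^\lambda=\prod b_p^{\lambda_p}$. We call the elements $a^\lambda b^{\lambda'}$ \emph{straight}; they play the role of the straight line paths of \cite{Lit}.

Since $a^\lambda b^\lambda=\emptyset$, there is exactly one straight element of each weight. Straight elements remain straight when multiplied by $a_p$ on the left or by $b_p$ on the right. By $S_2$ and its dual, all the letters except $0$ are straight. We also have the following rule.
\begin{quote}
$(*)$ If $h$ and $u$ are straight, $h$ commutes with $a^\lambda$, and $\lambda-\wt(u)\in\Omega$, then $hu$ is straight.
\end{quote}
Indeed $hu=ha^\lambda b^{\lambda-\wt(u)}=a^\lambda h\,b^{\lambda-\wt(u)}$.

\begin{lemma}\label{lem_comm}
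\begin{enumerate}
\item[(i)] If $1\leq x\leq p\leq n$, then $x$ commutes with $a_p$.
\item[(ii)] If $m\in E$ and $k=k(m)$, then $a_{k-1}m$ commutes with every letter $x<k$.
\item[(iii)] If $2\leq m\leq r$ and $k=m-1$, then $kmm=mkm$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $x=1$ this is $C$. Otherwise $xa_p$ is straight by $S_3$ and $(*)$, and $a_px$ is straight of the same weight.

(ii) For $m=0$ this is $S_5$. Otherwise $h=a_{k-1}m$ is straight, and $hx$ is straight by $S_5$ and $(*)$. By $S_2$ or its dual, $h=a_{k-1}a_pb_q$ for some $p\geq k-1$ and some $q$. So $xh=a_{k-1}a_p\,x\,b_q$ by (i), and $xh$ is straight too.

(iii) By (i), $km=ka_mb_k=a_mk\,b_k=a_mb_{k-1}$. Hence $mkm=a_mm\,b_{k-1}$ and $kmm=km\,a_mb_k=a_m(km)b_k$ are both straight.
\end{proof}

\subsection{The cubic relations hold in $N$}

\begin{lemma}\label{lem_ext}
Let $m\in E$ with $k=k(m)\geq2$, and put $l=k-1$. Suppose that Knuth's relations on $\{1,\dots,k\}$ hold in $N$. Then:
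\begin{enumerate}
\item[(a)] $xmy=mxy$ for $x<y\leq k$;
\item[(b)] $ymx=yxm$ for $x\leq y<k$;
\item[(c)] if $kml=klm$, then $kmx=kxm$ for all $x<k$;
\item[(d)] if $lmm=mlm$, then $xmm=mxm$ for all $x<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h=a_lm$. By Lemma \ref{lem_comm}, $a_k$ commutes with the letters $\leq k$, and $h$ commutes with the letters $<k$. By $S_4$, $ma_k=hk$. It suffices to prove each equality after multiplication by $a_k$ on the right.

(a) We have $mxy\,a_k=h\,kxy=h\,xky=x\,hk\,y=xmy\,a_k$.

(b) We have $ymx\,a_k=h\,ykx=h\,yxk=yx\,hk=yxm\,a_k$.

(c) Knuth's relations give $ka_l=a_{l-1}kl$. Using in turn (a), a Knuth relation, the hypothesis and (b), we find
\[
klmkx=kmlkx=kmlxk=klmxk=klxmk.
\]
Multiplying by $a_{l-1}$ on the left gives $ka_lmkx=ka_lxmk$. The left side is $kmx\,a_k$ and the right side is $kxm\,a_k$.

(d) By (a), $ma_l=a_{l-1}ml$. So $mh=a_{l-1}mlm=a_{l-1}lmm=hm$. Using (a) again,
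\[
mxm\,a_k=mx\,hk=h\,mxk=h\,xmk=xm\,hk=xmm\,a_k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_K123}
The relations $K_1$, $K_2$ and $K_3$ hold in $N$. Moreover, for low letters $x,y$,
\begin{align}
x\ov ry&=\ov rxy&&\text{if }x<y,\label{r1}\\
y\ov rx&=yx\ov r&&\text{if }x\leq y\text{ and }x<r.\label{r2}
\end{align}
\end{lemma}

\begin{proof}
We first prove Knuth's relations on $\{1,\dots,m\}$, for $m\leq r$, by induction on $m$. Let $k=m-1$. The relations $kmk=kkm$ and $kmm=mkm$ are given by $S_6$ and Lemma \ref{lem_comm}(iii). The other relations involving $m$ are given by Lemma \ref{lem_ext} and $S_6$.

Next let $m$ be middle, so that $k=r$. The hypothesis of (c) is in $S_9$, and so is that of (d) in type $D$. Lemma \ref{lem_ext} and $S_8$ then give all the relations $K_1,K_2,K_3$ for $m$, except $rmr=rrm$ and, in type $D$, $rmm=mrm$. These two belong to $S_9$.

Finally, (\ref{r1}) and (\ref{r2}) are (a), (b) and (c) for $m=\ov r$. The hypothesis of (c) is again in $S_9$.
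\end{proof}

\begin{lemma}\label{lem_K45}
The relations $K_4$ and $K_5$ hold in $N$.
\end{lemma}

\begin{proof}
Put $q=\ov rr$ and $l=r-1$. Recall that $a_r$ commutes with the low letters and that $\ov ja_r=d_jq$ for every low $j$.

For $x<y\leq r$, Knuth's relations and (\ref{r1}) give $qxy=\ov rxry=xqy$. So by (\ref{dj}),
\[
\ov jxy\,a_r=d_j\,qxy=d_j\,xqy=x'd_{j'}qy=x'\ov{j'}y\,a_r.
\]
This proves $K_5$.

Now let $x,j,y$ be as in $K_4$. We have
\[
y\ov jx\,a_r=yd_j\,qx,\qquad yx'\ov{j'}a_r=yx'd_{j'}q=yd_j\,xq.
\]
We claim that $yd_j$ is equal to a word ending with two letters $v,w$ such that $x\leq w\leq v$, the letter $w$ is low, and either $v$ is low, or $v$ is middle and $w\geq l$.
\begin{itemize}
\item If $y$ is low and $y\neq j$, then $yd_j=d_jy$. Here $w=y$ and $v$ is the last letter of $d_j$.
\item If $y=j$, the conditions of $K_4$ force $x<j$. Then $yd_j=d_{j-1}(j-1)$, so $v=r$ and $w=j-1$.
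\item If $y$ is middle, $K_2$ moves $y$ just in front of the last letter $w$ of $d_j$. We have $w=r$ unless $j=r$, in which case $w=l$ and $x<r$.
\end{itemize}
It remains to prove that $vw\,qx=vw\,xq$. If $w<r$, then
\[
vw\ov rrx=v\ov rwrx=v\ov rwxr=vw\ov rxr=vwx\ov rr.
\]
These steps use (\ref{r1}), (\ref{knuth}), then (\ref{r2}) if $v$ is low or $S_9$ if $v$ is middle, and finally (\ref{r2}).

If $w=r$, then $v$ is $r$ or a middle letter, and $S_9$ contains the relations
\[
r\ov rr=\ov llr,\qquad v\ov ll=vr\ov r,\qquad v\ov lr=vr\ov l.
\]
Together with (\ref{knuth}) and (\ref{r2}), they give
\begin{align*}
vr\ov rrx&=v\ov llrx=v\ov llxr=vr\ov rxr=vrx\ov rr\qquad(x<r),\\
vr\ov rrr&=v\ov llrr=v\ov lrlr=vr\ov llr=vrr\ov rr.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{th_N}
The monoid $Pl$ has the presentation $\langle\mathcal A\mid C,T,S\rangle$.
\end{theorem}

\begin{proof}
The relations $K_6$ belong to $S_9$. By Lemmas \ref{lem_K123}, \ref{lem_K45} and \ref{lem_dual}, all the cubic relations hold in $N$. The relations $T$ imply $1\ov1=\Delta=\emptyset$. We conclude by Theorem \ref{th_two} and Lemma \ref{lem_valid}.
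\end{proof}

\subsection{Adding the spin representations}

Let $s$ and $\bar s$ be the spin columns of weights $\frac12\omega_n$ and $-\frac12\omega_n$. Then $s$ is of highest weight, $\bar s$ is of lowest weight, and $\varphi_i(s)=\varepsilon_i(\bar s)=\delta_{in}$. Comparing highest or lowest weight vertices, we obtain in $\mathfrak{Pl}$
\begin{equation}\label{Ts}
s\bar s=\emptyset,\qquad ss=a_n,
\end{equation}
and also $\bar s\bar s=b_n$.

Every dominant weight in $\mathbb Z^n$ is the weight of a standard word. So $Pl$ is the submonoid of $\mathfrak{Pl}$ formed by the elements whose weight lies in $\mathbb Z^n$. We can therefore choose words $w_x\in\mathcal A^*$ such that the following relations hold in $\mathfrak{Pl}$:
\begin{equation}\label{Ss}
\bar s\bar s=b_n,\qquad \bar sxs=w_x\quad(x\in\mathcal A\cup\{\emptyset\}).
\end{equation}
There are at most $2n+3$ of them.

\begin{proposition}\label{prop_spin}
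The monoid $\mathfrak{Pl}$ is presented on $\mathcal A\cup\{s,\bar s\}$ by $C$, $T$, $S$, (\ref{Ts}) and (\ref{Ss}).
\end{proposition}

\begin{proof}
If $u\in\mathfrak{Pl}\setminus Pl$, then $us\in Pl$ and $u=(us)\bar s$. So the given set generates $\mathfrak{Pl}$.

In the monoid defined by the listed relations, we have $s=a_n\bar s$ and $\bar s=sb_n$. For letters $x_1,\dots,x_l$ we also have $\bar sx_1\cdots x_ls=w_{x_1}\cdots w_{x_l}$. Pairing consecutive spin generators, we see that any word with an even number of them is equal to a word on $\mathcal A$. By Theorem \ref{th_N}, two such words which agree in $\mathfrak{Pl}$ are equal. If $u\sim v$ and both words have an odd number of spin generators, it follows that $us=vs$, whence $u=v$.
\end{proof}

\section{Minimal presentations}

Let $M$ be $Pl$ or $\mathfrak{Pl}$. For a finite generating set $Y$ of $M$, let $\rho(M,Y)$ be the least number of relations in a monoid presentation of $M$ on $Y$. We treat the two cases together, with the following notation.
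\begin{itemize}
\item For $Pl$, let $X=\mathcal A$, $V=T$, $U=S$ and $(g_1,\dots,g_n)=(a_1,\dots,a_n)$.
\item For $\mathfrak{Pl}$, let $X=\mathcal A\cup\{s,\bar s\}$ and $(g_1,\dots,g_n)=(a_1,\dots,a_{n-1},s)$. Let $V$ consist of $T$ and (\ref{Ts}), and let $U$ consist of $S$ and (\ref{Ss}).
\end{itemize}
The $g_i$ are highest weight vertices, so they commute in $M$. By Theorem \ref{th_N} and Proposition \ref{prop_spin}, $M$ is presented on $X$ by $V$, $U$ and the commutation of the $g_i$. By (\ref{count}),
\begin{equation}\label{count2}
|V|=|X|-n,\qquad |U|+|X|\leq25n+45.
\end{equation}

Say that an element $u$ is \emph{absorbed} if $pu=p'$ for some products $p,p'$ of the $g_i$, possibly empty. The relations $V$ alone imply that each $g_i$ has a right inverse and that each element of $X$ is absorbed. (For the letters $1,\dots,n$, use $a_{x-1}x=a_x$.) In particular $\Lambda=\wt(M)$ is the lattice with basis $\wt(g_1),\dots,\wt(g_n)$.

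Put $t=g_1\cdots g_n$. It is a highest weight vertex, and $\wt_i(t)\geq1$ for all $i$.

\subsection{The lower bound}

The \emph{universal group} of a monoid is the group defined by any of its presentations. We apply to it the classical homological bound on deficiency \cite{Ep}.

\begin{proposition}\label{prop_low}
The universal group of $M$ is $\mathbb Z^n$. If $M$ has a presentation with $d$ generators and $e$ relations, then $d\geq n+1$ and $e\geq d+n(n-3)/2$.
\end{proposition}

\begin{proof}
Let $u,v\in M$ have the same weight. By (\ref{tens}), $t^mu$ and $t^mv$ are of highest weight for $m$ large, hence equal. So $u=v$ in the universal group $G$. It follows that $G$ is abelian, that its elements have the form $uv^{-1}$ with $u,v\in M$, and that $\wt:G\to\Lambda$ is an isomorphism.

The monoid $\mathbb Z^n$ is not generated by $n$ elements, so $d\geq n+1$. The $2$-complex of the presentation has fundamental group $\mathbb Z^n$. By Hopf's theorem, its second homology group maps onto $H_2(\mathbb Z^n)$, which has rank $\binom n2$. Its Euler characteristic therefore satisfies $1-d+e\geq1-n+\binom n2$.
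\end{proof}

\subsection{Twisting the relations}

We now show that the commutation of the $g_i$ can be tested in the universal group. For other passages from group presentations to semigroup presentations of the same size, see \cite{ACOR,CMR}. Let $Z$ be the set of the $n-1$ relations
\[
g_1\cdots g_n=g_{i+1}\cdots g_ng_1\cdots g_i\qquad(1\leq i<n).
\]

\begin{lemma}\label{lem_group}
Let $Q$ be a monoid containing right invertible elements $g_1,\dots,g_n$ which satisfy $Z$, and let $A$ be the submonoid they generate. Suppose that $Q$ is generated by absorbed elements. Then:
\begin{enumerate}
\item[(i)] $t$ is central in $A$, and for each $u\in Q$ we have $t^mu\in A$ for $m$ large;
\item[(ii)] if the universal group of $Q$ is abelian, the $g_i$ commute in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By $Z$, we have $t=g_it_i=t_ig_i$, where $t_i=g_{i+1}\cdots g_ng_1\cdots g_{i-1}$. So $t$ is central in $A$, and for each $p\in A$ there is $\tilde p\in A$ such that $p\tilde p=\tilde pp$ is a power of $t$. This gives (i) for absorbed elements. If $t^mu$ and $t^{m'}v$ lie in $A$, then
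\begin{equation}\label{mult}
t^{m+m'}uv=(t^mu)(t^{m'}v),
\end{equation}
and (i) follows in general.

The element $t$ is central and cancellable in $A$. So $A$ embeds in its monoid of fractions $H=A[t^{-1}]$, and the elements $\tilde p$ show that $H$ is a group. By (\ref{mult}), $u\mapsto t^{-m}(t^mu)$ is a homomorphism $Q\to H$. It is the identity on $A$, and it factors through the universal group of $Q$. This proves (ii).
\end{proof}

Let $\Gamma$ be the universal group of $\langle X\mid V,Z\rangle$. The weight defines a homomorphism $\Gamma\to\Lambda$. By the lemma and its proof, $t$ is central in $\Gamma$, and each $\gamma\in\Gamma$ can be written $\gamma=pt^{-m}$ with $m\geq0$ and $p$ a product of the $g_i$. If $\wt(\gamma)=0$, each $g_i$ occurs exactly $m$ times in $p$.

\begin{definition}
Let $\gamma=pt^{-m}\in\Gamma$ have weight zero. The \emph{twist} of a relation $u=v$ by $\gamma$ is the relation $ut^m=vp$.
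\end{definition}

In a group satisfying $V$ and $Z$, the twisted relation says that $u=v\gamma$. In a monoid where the $g_i$ commute and are right invertible, it is equivalent to $u=v$.

The next lemma allows us to handle arbitrary generating sets.

\begin{lemma}\label{lem_lift}
Let $Y$ be a finite generating set of $M$. There is a weight preserving homomorphism $\pi:Y^*\to\Gamma$ with the following property. Whenever $x\in M$ and $\gamma\in\Gamma$ have the same weight, some word on $Y$ represents $x$ in $M$ and has image $\gamma$ under $\pi$.
\end{lemma}

\begin{proof}
We first construct a surjective $\pi$. The weights of $Y$ generate $\Lambda$ as a monoid. So $\sum_yn_y\wt(y)=0$ for some positive integers $n_y$ with greatest common divisor $1$.

The free group $F$ on $Y$ has a basis containing a word $w\in Y^*$ in which each $y$ occurs $n_y$ times. This holds for any nonnegative $n_y$ with greatest common divisor $1$, by Euclid's algorithm. Indeed, if $n_y\geq n_{y'}>0$ with $y\neq y'$, replace $n_y$ by $n_y-n_{y'}$, use induction, and apply the automorphism $y'\mapsto y'y$.

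The weights of the other basis elements generate the group $\Lambda$. After Nielsen transformations on these elements, we may assume that their weights are $\wt(g_1),\dots,\wt(g_n),0,\dots,0$. Send the first $n$ of them to $g_1,\dots,g_n$, and send the others and $w$ to the identity. This defines a weight preserving surjection $\pi:F\to\Gamma$. For each $y$ we can write $w=w'yw''$, and then $\pi(y)^{-1}=\pi(w''w')$. Hence $\pi(Y^*)=\Gamma$.

It suffices to prove the stated property for $x=\emptyset$. The general case follows by appending a suitable word equal to $\emptyset$ in $M$ to any word representing $x$.

Choose $\zeta,\zeta'\in Y^*$ with $\pi(\zeta)=t$ and $\pi(\zeta')=t^{-1}$. Choose an integer $m$ greater than all the $\varepsilon_i(\zeta)$ and $\varphi_i(\zeta')$. Let $h,h'\in Y^*$ represent in $M$ the element $t^m$ and a right inverse of it. Given $\gamma$ of weight zero, choose $u\in Y^*$ such that $\pi(huh')=\gamma$. Then $\wt(u)=0$, and for $L\geq1$ formula (\ref{tens}) gives
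\[
\varepsilon_i\bigl(\zeta^Lu\,(\zeta')^L\bigr)=\max\{\varepsilon_i(\zeta),\ \varepsilon_i(u)-L\wt_i(t),\ \varphi_i(\zeta')\}.
\]
For $L$ large this is at most $m$ for every $i$. Then $h\zeta^Lu(\zeta')^L$ is of highest weight, hence equal to $t^m$ in $M$. So $h\zeta^Lu(\zeta')^Lh'$ represents $\emptyset$. Its image under $\pi$ is $\gamma$, because $t$ is central in $\Gamma$.
\end{proof}

\subsection{The least number of relations}

\begin{theorem}\label{th_min}
Let $M$ be $Pl(B_n)$, $Pl(D_n)$, $\mathfrak{Pl}(B_n)$ or $\mathfrak{Pl}(D_n)$, and let $Y$ be a finite generating set of $M$. Then
\[
\frac{n(n-3)}2\ \leq\ \rho(M,Y)-|Y|\ \leq\ \max\Bigl\{\frac{n(n-3)}2,\ 25n+44\Bigr\}.
\]
In particular $\rho(M,Y)=|Y|+n(n-3)/2$ for $n\geq55$.
\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{prop_low}. For the upper bound, by (\ref{count2}) we can add copies of the trivial relation $\emptyset=\emptyset$ to $U$ until
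\[
|U|+|X|=\max\Bigl\{\binom{n-1}2,\ 25n+45\Bigr\}.
\]
Attach to each element $e$ of $U\sqcup X$ an element $\kappa_e\in\Gamma$ of weight zero, in such a way that every commutator $[g_i,g_j]$ with $i<j<n$ is used.

Take $\pi$ as in Lemma \ref{lem_lift}. For $y\in Y$, choose a word $\sigma(y)\in X^*$ representing $y$. For $x\in X$, choose a word $\tau(x)\in Y^*$ representing $x$ such that $\pi(\tau(x))=x\kappa_x$. Let $Q$ be the monoid generated by $X\sqcup Y$ with the following relations:
\begin{enumerate}
\item $V$ and $Z$;
\item for each relation $e=(u=v)$ of $U$, its twist by $v^{-1}u\kappa_e$;
\item for each $y\in Y$, the twist of $y=\sigma(y)$ by $\sigma(y)^{-1}\pi(y)$;
\item for each $x\in X$, the relation $x=\tau(x)$.
\end{enumerate}
All of them hold in $M$. We show that the natural map $Q\to M$ is an isomorphism.

First, each $y\in Y$ is absorbed in $Q$. Its relation in family 3 has the form $yt^m=\sigma(y)p$. By Lemma \ref{lem_group}(i), applied to $\langle X\mid V,Z\rangle$, we have $t^l\sigma(y)=p'$ for some $l$ and some product $p'$ of the $g_i$. Thus
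\[
t^{m+l}y\,t^m=t^mp'p=p'p\,t^m.
\]
Cancelling $t^m$ on the right gives $t^{m+l}y=p'p$. So Lemma \ref{lem_group} applies to $Q$.

Next consider the universal group of $Q$. Family 3 says that $y=\pi(y)$, so this group is a quotient of $\Gamma$. Families 2 and 4 say that every $\kappa_e$ is trivial. Hence $g_1,\dots,g_{n-1}$ commute in it. They generate it together with the central element $t$, so it is abelian.

By Lemma \ref{lem_group}(ii), the $g_i$ commute in $Q$. The twisted relations are then equivalent to the untwisted ones. So $Q$ is generated by $X$ and satisfies the defining relations of $M$. This proves that $Q\cong M$.

Finally, use family 4 to eliminate the generators $X$. We obtain a presentation of $M$ on $Y$ in which the number of relations is
\[
(|X|-n)+(n-1)+|U|+|Y|=|Y|+|U|+|X|-1.
\]
Since $\binom{n-1}2-1=n(n-3)/2$, this is the upper bound. The two bounds agree for $n\geq55$.
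\end{proof}

\begin{corollary}\label{cor_min}
Let $n\geq55$. Then
\[
\rho(Pl(B_n),\mathcal B_n)=\binom{n+1}2+1,\qquad \rho(Pl(D_n),\mathcal D_n)=\binom{n+1}2.
\]
Each of the four monoids has a presentation with $n+1$ generators and $\binom n2+1$ relations. No presentation has fewer generators or fewer relations.
\end{corollary}

\begin{proof}
By Theorem \ref{th_min} and Proposition \ref{prop_low}, we only have to find $n+1$ generators. Let $(c,\bar c)=(a_n,b_n)$ for $Pl$ and $(c,\bar c)=(s,\bar s)$ for $\mathfrak{Pl}$. Let $f$ be the word $01$ in type $B$ and the letter $1$ in type $D$. Then $cf$ is of highest weight, so $cf=ca_1$. Put $\beta=b_1\cdots b_{n-1}\bar c^{\,2}$. Its factors are of lowest weight, so they commute.

The submonoid generated by $f,a_2,\dots,a_{n-1},c,\beta$ contains successively
\[
\bar c=cf\,a_2\cdots a_{n-1}\beta,\qquad a_1=cf\bar c,\qquad b_p=c^2\Bigl(\prod_{q<n,\ q\neq p}a_q\Bigr)\beta\quad(p<n).
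\]
It contains $a_n$ and $b_n$, which are powers of $c$ and $\bar c$. By $S_2$ and its dual, it contains all the letters other than $0$. In type $B$ it also contains $0=fb_1$. So it is the whole monoid.
\end{proof}

\begin{remark}
We do not claim that $55$ is the best threshold, but the corollary does not extend to every rank. For $Pl(B_1)$, the proof of Proposition \ref{prop_low} shows that a presentation with one relation would have two generators, with weights of opposite signs. Write $\emptyset=1\ov1$ as a nonempty product of them. By (\ref{tens}), the first factor has $\varepsilon_1=0$ and the last has $\varphi_1=0$, so these factors are the two generators. As $\wt_1$ is always even, $\varepsilon_1$ would be even on both generators, hence on the whole monoid. But $\varepsilon_1(0)=1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACOR} H. Ay\i k, C. M. Campbell, J. J. O'Connor, N. Ru\v skuc, \emph{Minimal presentations and efficiency of semigroups}, Semigroup Forum 60 (2000), 231--242.

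\bibitem{CGM} A. J. Cain, R. D. Gray, A. Malheiro, \emph{Crystal monoids \& crystal bases: rewriting systems and biautomatic structures for plactic monoids of types $A_n$, $B_n$, $C_n$, $D_n$, and $G_2$}, J. Combin. Theory Ser. A 162 (2019), 406--466.

\bibitem{CMR} C. M. Campbell, J. D. Mitchell, N. Ru\v skuc, \emph{On defining groups efficiently without using inverses}, Math. Proc. Cambridge Philos. Soc. 133 (2002), 31--36.

\bibitem{Ep} D. B. A. Epstein, \emph{Finite presentations of groups and $3$-manifolds}, Quart. J. Math. Oxford 12 (1961), 205--212.

\bibitem{Ha} N. Hage, \emph{Finite convergent presentations of plactic monoids for semisimple Lie algebras}, arXiv:1512.07813.

\bibitem{KN} M. Kashiwara, T. Nakashima, \emph{Crystal graphs for representations of the $q$-analogue of classical Lie algebras}, J. Algebra 165 (1994), 295--345.

\bibitem{Kn} D. E. Knuth, \emph{Permutations, matrices, and generalized Young tableaux}, Pacific J. Math. 34 (1970), 709--727.

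\bibitem{LecC} C. Lecouvey, \emph{Schensted-type correspondence, plactic monoid, and jeu de taquin for type $C_n$}, J. Algebra 247 (2002), 295--331.

\bibitem{Lec} C. Lecouvey, \emph{Schensted-type correspondences and plactic monoids for types $B_n$ and $D_n$}, J. Algebraic Combin. 18 (2003), 99--133; arXiv:math/0211444.

\bibitem{Lit} P. Littelmann, \emph{A plactic algebra for semisimple Lie algebras}, Adv. Math. 124 (1996), 312--331.

\bibitem{Me} U. Meha, \emph{C-trees and a coherent presentation for the plactic monoid of type C}, arXiv:2006.03456.

\end{thebibliography}

\end{document}
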